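\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\PK}{\mathcal{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ad}{\dim_{\mathrm A}}
\newcommand{\ld}{\dim_{\mathrm L}}
\newcommand{\hd}{\dim_{\mathrm H}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\kmax}{k_{\max}}
\newcommand{\kmin}{k_{\min}}
\newcommand{\kb}{k_{\mathrm{bdd}}}

\title{Assouad and lower dimensions of Kleinian limit sets\\ beyond geometric finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
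Fraser found the Assouad and lower dimensions of the limit set of a geometrically finite Kleinian group. We find them for every finitely generated Kleinian group acting on hyperbolic $3$-space, and show that both formulae fail for a finitely generated group acting on hyperbolic $4$-space. The formulae come from an estimate for the covering numbers of every ball at every scale, which holds for virtually torsion-free conformally finite groups in all higher dimensions too. This estimate is exact up to constants for geometrically finite groups. Otherwise it loses a power of a logarithm, and we identify the critical power as $1/2$.
\end{abstract}

\section{Introduction}

\subsection{Kleinian groups and their cusps}

Let $\D$ be the Poincar\'e ball of dimension $d+1$, with boundary $\Sp^d$, and let $\Con(d)$ be its group of orientation preserving isometries. Throughout, $\Gamma<\Con(d)$ is a non-elementary Kleinian group, $\Lambda$ is its limit set, $\Omega=\Sp^d\setminus\Lambda$, and $C\subseteq\D$ is the convex hull of $\Lambda$. We conjugate so that $0\in C$. For $\xi\in\Sp^d$, the point at hyperbolic distance $t$ from $0$ in the direction of $\xi$ is written $\xi_t$.

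Let $p$ be a parabolic fixed point with stabiliser $\Gamma_p$. By \emph{coordinates at $p$} we mean the upper half-space model $\{(w,h):w\in\R^d,\ h>0\}$ with $p=\infty$. There $\Gamma_p$ acts on $\R^d$ by Euclidean isometries, and acts cocompactly on some invariant affine subspace $V$. The dimension $k(p)$ of $V$ is the \emph{rank} of $p$. The point $p$ is \emph{bounded} if $\Lambda\setminus\{p\}$ lies within bounded distance of $V$. The group is \emph{geometrically finite} if every limit point is conical or bounded parabolic. Equivalently, the thick part of $C/\Gamma$ is compact \cite{Bo}.

Suppose $k(p)<d$. A \emph{cusp region} at $p$ is a $\Gamma_p$-invariant subset of $\Omega$ which either has the form $\{\dist(\cdot,V)\geq\lambda\}$ or, when $k(p)=d-1$, is a closed half-space with boundary parallel to $V$. We call $p$ \emph{one-sided} if it has a cusp region but is not bounded. Following Chang, Qing and Yang \cite{CQY}, we call $\Gamma$ \emph{conformally finite} if $\Omega$ is covered by the $\Gamma$-images of a compact subset of $\Omega$ and of finitely many cusp regions. Half-spaces are allowed so that, by Ahlfors' finiteness theorem \cite{Ah}, every finitely generated Kleinian group in $\Con(2)$ is conformally finite.

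\subsection{Assouad and lower dimensions}

Let $N_r(E)$ be the least number of sets of diameter at most $r$ which cover $E$. The \emph{Assouad dimension} $\ad\Lambda$ is the infimum of the $s$ for which $N_r(\Lambda\cap B(z,R))/(R/r)^s$ is bounded above over all $z\in\Lambda$ and $0<r<R\leq1$. The \emph{lower dimension} $\ld\Lambda$ is the supremum of the $s$ for which this ratio is bounded away from zero. Restricting to $R=r^\theta$, with $\theta\in(0,1)$ fixed, defines the spectra $\ad^\theta\Lambda$ and $\ld^\theta\Lambda$. One always has $\ld\Lambda\leq\hd\Lambda\leq\ad\Lambda$.

For geometrically finite $\Gamma$, the Hausdorff and box dimensions of $\Lambda$ equal the Poincar\'e exponent \cite{Su84,SU,BJ}. Fraser \cite{Fr} proved for these groups that
\begin{equation}\label{fraser}
\ad\Lambda=\max\{\kmax,\hd\Lambda\},\qquad \ld\Lambda=\min\{\kmin,\hd\Lambda\},
\end{equation}
where $\kmin$ and $\kmax$ are the extreme ranks of parabolic points. Fraser and Stuart then computed the two spectra \cite{FS1} and obtained local counts of horoballs \cite{FS2}.

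Less is known for geometrically infinite groups. Bishop and Jones \cite{BJ} proved that $\hd\Lambda=2$ if $\Gamma<\Con(2)$ is finitely generated and geometrically infinite, and \cite{CQY} extends this to conformally finite groups in higher dimensions. As noted in \cite{Fr}, this settles the Assouad dimension of such limit sets. It gives no lower bound for the lower dimension, which must control every ball. There the only general result we know of is $\ld\Lambda>0$ for finitely generated groups, due to J\"arvi and Vuorinen \cite{JV}. Both formulae in \eqref{fraser} fail for infinitely generated groups \cite{Fr}. This leaves the question of what happens for finitely generated groups.

\section{Results}

Let $\kb$ be the least rank of a \emph{bounded} parabolic point, with $\kb=\infty$ if there is none. Put $\kmax=0$ if there are no parabolic points.

\begin{thm}\label{main}
Let $d\leq2$ and let $\Gamma<\Con(d)$ be a non-elementary finitely generated Kleinian group. Then
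\[
\ad\Lambda=\max\{\kmax,\hd\Lambda\},\qquad \ld\Lambda=\min\{\kb,\hd\Lambda\}.
\]
In particular, if $\Gamma$ is geometrically infinite, then $\ld\Lambda=1$ when $\Gamma$ has a bounded parabolic point of rank one, and $\ld\Lambda=2$ otherwise.
\end{thm}

The restriction on $d$ cannot be relaxed for either formula.

\begin{thm}\label{counter}
For every $d\geq3$ there is a finitely generated Kleinian group in $\Con(d)$ with $\kmax=2$, with no bounded parabolic points, and with
\[
2=\ld\Lambda<\hd\Lambda<\ad\Lambda=3.
\]
\end{thm}

We prove Theorem \ref{counter} in Section \ref{countersec}. Theorem \ref{main} follows from a finer statement, valid in all dimensions, for which we need some notation.

If $\Gamma$ is geometrically finite, let $\delta$ be its Poincar\'e exponent and $P$ its set of parabolic points. If $\Gamma$ is conformally finite and geometrically infinite, let $\delta=d$ and let $P$ be the set of bounded parabolic points of rank less than $d$. In both cases $P$ consists of finitely many orbits. There is a $\Gamma$-invariant family of horoballs $\{H_p\}_{p\in P}$, not containing $0$, whose intersections with $C$ are pairwise disjoint; see \cite{SV} and Section \ref{boundarysec}.

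Let $z\in\Lambda$ and $t,\tau\geq0$. If $z_t\in H_p$, put $k(z,t)=k(p)$ and let $\rho(z,t)$ be the hyperbolic distance from $z_t$ to $\partial H_p$. Otherwise let both be $0$. Set
\[
N(z,t,\tau)=N_{e^{-t-\tau}}\big(\Lambda\cap B(z,e^{-t})\big),\qquad
\Theta(z,t,\tau)=\exp\Big(\delta\tau+\big(k(z,t)-\delta\big)\min\{\rho(z,t),\tau\}\Big).
\]
Shrinking the horoballs changes $\Theta$ by a bounded factor.

\begin{thm}[Global covering formula]\label{cover}
The following hold with constants independent of $z\in\Lambda$ and $t,\tau\geq0$.
\begin{enumerate}
\item If $\Gamma$ is geometrically finite, then $N(z,t,\tau)\approx\Theta(z,t,\tau)$.
\item If $d\geq2$ and $\Gamma$ is conformally finite, virtually torsion-free and geometrically infinite, then for every $\alpha>1/2$,
\[
(1+\tau)^{-\alpha}\,\Theta(z,t,\tau)\ \lesssim\ N(z,t,\tau)\ \lesssim\ \Theta(z,t,\tau).
\]
If there are no one-sided parabolic points, this also holds with $\alpha=1/2$.
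\end{enumerate}
\end{thm}

The two parts are proved in Sections \ref{finitesec} and \ref{infinitesec}. The next result, proved in Section \ref{sharpsec}, shows that no $\alpha<1/2$ is admissible in general.

\begin{thm}\label{sharp}
Let $\Gamma$ be torsion-free and as in Theorem \ref{cover}(2), with $\Omega/\Gamma$ compact and non-empty. Suppose that for $n\geq1$ the points of $C/\Gamma$ within distance $n$ of $\partial C/\Gamma$ have volume $O(n)$. Then $N_r(\Lambda)\approx r^{-d}(\log(1/r))^{-1/2}$ for $0<r<1/2$.
\end{thm}

\subsection{Applications and observations}

\textbf{Dimensions and spectra.} Write $x^+=\max\{x,0\}$ and $m_\theta=\min\{1,\theta/(1-\theta)\}$.

\begin{cor}\label{dims}
For $\Gamma$ as in either part of Theorem \ref{cover}, we have $\ad\Lambda=\max\{\kmax,\delta\}$, $\ld\Lambda=\min\{\kb,\delta\}$, and
\[
\ad^\theta\Lambda=\delta+m_\theta(\kmax-\delta)^+,\qquad \ld^\theta\Lambda=\delta-m_\theta(\delta-\kb)^+.
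\]
\end{cor}

\begin{proof}
The quantity $\tau^{-1}\log\Theta$ equals $\delta$ if $z_t$ lies in no horoball, for instance if $t=0$. If $z_t\in H_p$, it lies between $\delta$ and $k(p)$. Moreover $\rho(z,t)\leq t$ always, while $\rho(p,t)=t-O(1)$ for fixed $p\in P$. Taking $z=p$ and $t$ large gives the extreme values for the dimensions. Taking $t/\tau=\theta/(1-\theta)$ gives them for the spectra. The factor $(1+\tau)^{-\alpha}$ does not affect exponents, and points of rank $d$ are irrelevant when $\delta=d$.
\end{proof}

Theorem \ref{main} follows. Indeed, finitely generated Fuchsian groups are geometrically finite. Finitely generated Kleinian groups in $\Con(2)$ are conformally finite, are virtually torsion-free by Selberg's lemma, and have $\delta=\hd\Lambda$ by \cite{Su84,BJ}.

\medskip\noindent\textbf{The geometrically finite case.} Theorem \ref{cover}(1) contains \eqref{fraser} and the spectra of $\Lambda$ found in \cite{FS1}. It also shows that these exponents are attained, with no loss of $\eps$. Liu and Wang \cite{LW} recently proved that finitely generated Kleinian groups with Poincar\'e exponent below $1$ are geometrically finite, so no example as in Theorem \ref{counter} exists in that range.

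\medskip\noindent\textbf{The theorem of Bishop and Jones.} Our proof of Theorem \ref{cover} does not use \cite{BJ} or \cite{CQY}, nor tameness. It shows that the full dimension found in those papers is present uniformly, in every ball and at every scale, except near bounded cusps. The closest quantitative results we know are those of Sullivan \cite{Su81} and Bishop and Jones \cite{BJ2}. They concern Hausdorff measures with logarithmic gauge, for groups whose injectivity radius is bounded below.

\medskip\noindent\textbf{What is not proved.} We do not know whether the endpoint $\alpha=1/2$ is admissible when there are one-sided points, or whether the formula for $\ad\Lambda$ can fail for a finitely generated group without parabolics. We do not study the regularity dimensions of Patterson--Sullivan measures, which \cite{Fr} also computes in the geometrically finite case.

\subsection{Examples}

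A singly degenerate once-punctured torus group without accidental parabolics has one cusp, which is one-sided. Thus $\ld\Lambda=2$ although $\kmin=1$, and the change from $\kmin$ to $\kb$ is necessary.

Iterating a pseudo-Anosov map on the Bers slice of a closed surface gives, in the limit, a singly degenerate group whose degenerate end is asymptotically periodic \cite[Chapter 3]{Mc}. This group satisfies the hypotheses of Theorem \ref{sharp}, so $N_r(\Lambda)\approx r^{-2}(\log(1/r))^{-1/2}$.

\section{Notation and preliminary results}

We write $a\lesssim b$ if $a\leq cb$, where $c$ may depend on $\Gamma$ and on parameters already fixed, but never on points or scales. We write $a\approx b$ if $a\lesssim b\lesssim a$. Changing a scale by a bounded factor changes covering numbers by a bounded factor. We use this without comment, and in particular may assume that $\tau$ is large. Put $A(s)=N_{e^{-s}}(\Lambda)$.

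Let $\PK(x,\xi)=(1-|x|^2)/|x-\xi|^2$ and let $\omega_0$ be normalised surface measure on $\Sp^d$. The visual metric and measure from $x\in\D$ are
\[
d_x(\xi,\eta)=\sqrt{\PK(x,\xi)\PK(x,\eta)}\;|\xi-\eta|,\qquad d\omega_x=\PK(x,\cdot)^d\,d\omega_0 .
\]
They are equivariant under isometries, and change by bounded factors when $x$ moves a bounded distance. The $d_x$-diameter of $\Lambda$ is $\approx e^{-\dist(x,C)}$. In the half-space model, with $x=(w,h)$,
\[
d_x(\xi,\eta)=\frac{2h|\xi-\eta|}{\sqrt{h^2+|\xi-w|^2}\sqrt{h^2+|\eta-w|^2}},\qquad d\omega_x(\xi)=c_d\Big(\frac{h}{h^2+|\xi-w|^2}\Big)^d d\xi .
\]
We write $B^x$ and $N^x_r$ for balls and covering numbers in $d_x$. Since $\PK(\xi_t,\eta)\approx e^{-t}(e^{-t}+|\xi-\eta|)^{-2}$, we have the following for $K\geq0$.
\begin{itemize}
\item[(V)] On $B(\xi,e^{K-t})$ the metric $d_{\xi_t}$ is comparable to $e^t$ times the Euclidean metric, with constants depending on $K$. The complement of this ball has $d_{\xi_t}$-diameter $O(e^{-K})$.
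\end{itemize}
Also $B(\xi,e^{-t})$ contains $B^{\xi_t}(\xi,c_0)$ for an absolute $c_0>0$. Hence
\begin{equation}\label{view}
N^{x}_{e^{-\tau}}\big(\Lambda\cap B^x(z,c_0)\big)\lesssim N(z,t,\tau)\lesssim N^x_{e^{-\tau}}(\Lambda)\qquad\text{for }x=z_t .
\end{equation}

\begin{lma}\label{compact}
Fix $c>0$. If $x$ is within bounded distance of $\Gamma(0)$ and $z\in\Lambda$, then $N^x_{e^{-\tau}}(\Lambda\cap B^x(z,c))\approx A(\tau)$.
\end{lma}

\begin{proof}
By equivariance we may take $x=0$. Cover $\Lambda$ by finitely many open balls of radius $c/2$ centred in $\Lambda$. One of them lies in $B(z,c)$. Since $\Gamma$ acts minimally on $\Lambda$, finitely many $\Gamma$-images of that ball cover $\Lambda$, and each element of $\Gamma$ is bi-Lipschitz.
\end{proof}

\begin{lma}[Bounded cusp lemma]\label{cusp}
Suppose $\beta(s)e^{\delta s}\lesssim A(s)\lesssim e^{\delta s}$, where $0<\beta\leq1$ is non-increasing. If $z_t\in H_p$ for some $p\in P$, then $\beta(\tau)\Theta(z,t,\tau)\lesssim N(z,t,\tau)\lesssim\Theta(z,t,\tau)$.
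\end{lma}

\begin{proof}
We may take $p$ from a finite set of orbit representatives. Use coordinates at $p$ with $H_p=\{h\geq1\}$, and put $k=k(p)$. Recall that $2\delta>k$; in the geometrically finite case see \cite{Su84}. Since $z_t\in C$, it is within bounded distance of $x=(v,h)$, where $v\in V$ and $h=e^{\rho(z,t)}$. For bounded $h$ the claim follows from Lemma \ref{compact}, so let $h$ be large.

The group $\Gamma_p$ acts cocompactly on $\Lambda\setminus\{\infty\}$, and this set is at finite Hausdorff distance from $V$. So Lemma \ref{compact} gives, for $v'\in V$, large $R$ and $r\leq R$,
\begin{equation}\label{lattice}
N_r\big(\Lambda\cap B(v',R)\big)\approx\begin{cases}(R/r)^k,& r\geq1,\\ R^kA(\log(1/r)),& r\leq1.\end{cases}
\end{equation}

The $d_x$-distance from $z$ to $V\cup\{\infty\}$ is $O(1/h)$. Hence $B^{z_t}(z,c_0)$ contains a Euclidean ball $B(v',c'h)$ with $v'\in V$, $|v'-v|\lesssim h$ and $c'\approx1$. On this ball $d_x\approx|\cdot|/h$. Applying \eqref{view} and \eqref{lattice} with $r=he^{-\tau}$ gives the lower bound.

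For the upper bound, split $\R^d$ into $B(v,h)$ and the shells $B(v,2^jh)\setminus B(v,2^{j-1}h)$, $j\geq1$. On the $j$th piece $d_x\approx|\cdot|/(4^jh)$. The pieces with $2^j>e^\tau$ lie within $d_x$-distance $O(e^{-\tau})$ of $\infty$. Cover each remaining piece at Euclidean scale $r_j=4^jhe^{-\tau}$. By \eqref{lattice} the number of sets needed is
\[
\lesssim e^{k\tau}2^{-kj}\quad\text{if }r_j\geq1,\qquad\qquad\lesssim h^{k-\delta}e^{\delta\tau}2^{-(2\delta-k)j}\quad\text{if }r_j\leq1 .
\]
These expressions agree when $r_j=1$, and both decrease geometrically in $j$. The sum is therefore comparable to the bound for $j=0$, which is $\Theta(z,t,\tau)$.
\end{proof}

\section{The geometrically finite case: proof of Theorem \ref{cover}(1)}\label{finitesec}

The part of $C$ outside the horoballs is compact modulo $\Gamma$. By \eqref{view} and Lemmas \ref{compact} and \ref{cusp}, it suffices to prove that $A(s)\approx e^{\delta s}$. We take the $H_p$ to be pairwise disjoint and use two results of Stratmann and Velani \cite[Theorems 2 and 3]{SV}.
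\begin{itemize}
\item The Patterson--Sullivan measure of $B(z,e^{-s})$ is $\approx e^{-\delta s}$ whenever $z\in\Lambda$ and $z_s$ lies in no horoball.
\item If $P\neq\emptyset$, there is $\lambda\in(0,1)$ such that, for large $n$, the number of horoballs with Euclidean diameter in $[\lambda^{n+1},\lambda^n)$ is $\approx\lambda^{-n\delta}$.
\end{itemize}
If $P=\emptyset$, the first result is enough. Otherwise the second gives $A(s)\gtrsim e^{\delta s}$, because disjoint horoballs of diameter at least $r$ have base points $\gtrsim r$ apart.

The upper bound is a count inside horoballs, in the spirit of \cite{SU}. Let $\{z^i\}$ be a maximal $e^{-s}$-separated subset of $\Lambda$. The points $z^i_s$ are uniformly separated in $\D$. By the first result, $O(e^{\delta s})$ of them lie in no horoball.

Fix $p\in P$ with $D=\dist(0,H_p)\leq s$. In coordinates at $p$ with $H_p=\{h\geq1\}$, the origin is a point $(w_0,e^{-D})$. A point $z^i_s=(w,h)\in H_p$ satisfies $\dist(w,V)\lesssim1$ and
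\[
|w-w_0|^2+h^2\leq2he^{-D}\cosh s\leq2he^{s-D}.
\]
So there are $\lesssim(2^{-j}e^{s-D})^{k(p)/2}$ such points with $2^j\leq h<2^{j+1}$, and $\lesssim e^{(s-D)\kmax/2}$ in all. The diameter of $H_p$ is $\approx e^{-D}$. Using the second result and $\delta>\kmax/2$, we conclude that
\[
A(s)\lesssim e^{\delta s}+\sum_{0\leq n\leq s}e^{\delta n}e^{(s-n)\kmax/2}\lesssim e^{\delta s}.
\]

\section{The geometrically infinite case: proof of Theorem \ref{cover}(2)}\label{infinitesec}

The result is trivial if $\Omega=\emptyset$, so assume otherwise. Passing to a subgroup of finite index, we assume that $\Gamma$ is torsion-free. Put $\beta(\tau)=(1+\tau)^{-\alpha}$. The upper bound is trivial outside the horoballs and is given by Lemma \ref{cusp} inside them. The work lies in the lower bound.

We first bound from below the flux of geodesics which enter the convex core and remain there for time about $T$. We then convert this into a bound for $A$, and finally pass to arbitrary balls.

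\subsection{The boundary of the convex hull}\label{boundarysec}

Fix finitely many cusp regions as in the definition of conformal finiteness. We call these regions, and their base points, \emph{listed}. Fix $\eps_0>0$ below the Margulis constant. Thus two parabolic elements which both move some point by less than $\eps_0$ have the same fixed point. A point is \emph{thick} if every non-trivial element moves it by at least $\eps_0$.

For any parabolic point $p$, the group $\Gamma_p$ contains a parabolic element which translates $V$. Passing to a power, we can make its linear part as close to the identity as we wish. This proves the following.
\begin{itemize}
\item[(M)] Given $c>0$, there is a parabolic element of $\Gamma_p$ which, for all large $h$, moves every $(w,h)$ with $\dist(w,V)\leq ch$ by less than $\eps_0$.
\end{itemize}

\begin{lma}\label{structure}
Fix $c>0$. Suppose $\dist(x,C)\leq c$ and $d_x(\xi,\Lambda)\geq1/c$. Then for some $\gamma\in\Gamma$ one of the following holds.
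\begin{enumerate}
\item $\gamma x$ is within bounded distance of $0$.
\item $\gamma\xi$ lies in a listed region, with base point $p$, and $\gamma x$ is within bounded distance of $p_j$ for some integer $j\geq0$.
\end{enumerate}
If a parabolic element fixing a point $p'$ moves $x$ by a sufficiently small amount, depending only on $c$ and $\Gamma$, then (2) holds and $\gamma p'=p$.
\end{lma}

\begin{proof}
Write $x=(w,h)$ in any half-space model with $\infty\in\Lambda$. From $d_x(\xi,\Lambda)\gtrsim1$ we get $|\xi-w|\lesssim h$ and $\dist(\xi,\Lambda)\gtrsim h$. Since $\Lambda$ has $d_x$-diameter $\gtrsim1$, some limit point is within $O(h)$ of $w$. So $x$ is within bounded distance of $(\xi,\dist(\xi,\Lambda))$.

Move $\xi$ by $\Gamma$ into the given compact subset of $\Omega$ or into a listed region. The first case gives (1). In the second, use coordinates at $p$. Then $\dist(\xi,\Lambda)\approx1+\dist(\xi,V)$, so $x$ is within bounded distance of $V\times[1,\infty)$. Since $\Gamma_p$ is cocompact on $V$, we obtain (2).

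Under the last hypothesis, $\gamma x$ is far from $0$. So (2) holds with $j$ large, and (M) gives $\gamma p'=p$.
\end{proof}

Let $Y_\ell=\{x\in\D:\dist(x,\partial C)\leq\ell\}$. The lemma applies to every point of $Y_\ell$, with $\xi$ supplied by a support hyperplane of $C$. Conversely, a point $x$ as in the lemma lies in $Y_\ell$ for some $\ell$ depending only on $c$. We record three consequences.

First, let $p'\in P$. Apply the lemma, in coordinates at $p'$, to $x=(v,h)$ with $v\in V$ and $h$ large. This shows that $p'$ is equivalent to a listed point. So $P$ consists of finitely many orbits, and by (M) small horoballs meet $C$ in disjoint sets.

Second, $\gtrsim e^{k(p)j}$ elements of $\Gamma_p$ move $p_j$ a bounded distance. So a ball of bounded radius about $p_j$ projects to a set of volume $\lesssim e^{-k(p)j}$. Thus every positive $\Gamma$-invariant function $f$ with $|\nabla\log f|\lesssim1$ satisfies
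\begin{equation}\label{sumcusps}
\int_{Y_\ell/\Gamma}f\ \lesssim\ f(0)+\sum_{p\text{ listed}}\ \sum_{j\geq0}e^{-k(p)j}f(p_j).
\end{equation}
In particular $Y_\ell/\Gamma$ has finite volume.

Third, let $p$ be one-sided. We always choose a Euclidean coordinate $y$ so that $V=\{y=0\}$ contains a limit point and $y$ is unbounded above on $\Lambda\setminus\{\infty\}$. Then $\Gamma_p$ preserves $y$ and contains a translation, and every cusp region at $p$ lies in $\{y<0\}$. We claim that
\begin{equation}\label{nogaps}
\dist(\xi,\Lambda)\lesssim1\quad\text{whenever }y(\xi)\geq0 .
\end{equation}
Indeed, if $R=\dist(\xi,\Lambda)$ is large, then the translation moves $x=(\xi,R)$ very little. Lemma \ref{structure} then places $\xi$ in a cusp region at $p$, so $y(\xi)<0$.

\subsection{Exit times}

For $\xi\in\Omega$ define
\[
\sigma_0(x,\xi)=\log\sup_{a,b\in\Lambda}\frac{d_x(a,b)}{d_x(a,\xi)\,d_x(b,\xi)},
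\]
and put $\sigma_0=\infty$ for $\xi\in\Lambda$. Up to normalisation this is the logarithm of the density of Ferrand's metric \cite{Fe}. It is $\Gamma$-invariant, and $\sigma_0(x,\xi)=\sigma_0(0,\xi)-\log\PK(x,\xi)$. So $\sigma_0(\cdot,\xi)$ is $1$-Lipschitz and decreases at unit speed along geodesics towards $\xi$.

Let $r=d_x(\xi,\Lambda)$ and let $D_x$ be the $d_x$-diameter of $\Lambda$. The triangle inequality gives
\begin{equation}\label{sigma}
D_x/(4r)\leq e^{\sigma_0(x,\xi)}\leq\min\{2/r,\ D_x/r^2\}.
\end{equation}
Hence $\omega_x\{\sigma_0\geq0\}\lesssim D_x^{d/2}$. Fix $L\geq1$ so that this measure is less than $1/10$ whenever $\dist(x,C)\geq L$, and put $X=\{\dist(\cdot,C)\leq L+2\}$. Let $\sigma$ be $\sigma_0$ plus a constant, chosen so that $\sigma\geq0$ on $X\times\Sp^d$. By \eqref{sigma},
\begin{equation}\label{adef}
a(s):=\omega_0\{\sigma(0,\cdot)\geq s\}\approx e^{-ds}A(s)\qquad(s\geq0).
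\end{equation}

Shrink the horoballs so that every point within distance $1$ of $X\cap H_p$ is moved less than $\eps_0$ by a parabolic element fixing $p$. This is possible by (M). Put
\[
X_0=\{\dist(\cdot,C)\leq L+1\}\setminus\bigcup_{p\in P}H_p .
\]
Fix a large $h_1$. By \eqref{nogaps} and the Margulis lemma, for each listed one-sided $p$ the set $\{(w,h):y(w)\geq0,\ h\geq h_1\}$ lies in $X_0$, and its quotient by $\Gamma_p$ embeds in $\D/\Gamma$.

For a unit vector at $x$ with forward and backward endpoints $\xi$ and $\xi'$, put $\sigma_+=\sigma(x,\xi)$ and $\sigma_-=\sigma(x,\xi')$. The geodesic flow decreases $\sigma_+$ and increases $\sigma_-$ at unit speed. Let $m$ be Liouville measure $dx\,d\omega_x$ on the unit tangent bundle of $\D/\Gamma$. It is invariant under the flow and under reversal of vectors.

Since $d_x(\xi,\xi')=2$, the last bound in \eqref{sigma} shows that $\sigma_+,\sigma_-\geq0$ forces $\dist(x,C)\lesssim1$. If also $\sigma_-\leq1$, then $d_x(\xi',\Lambda)\gtrsim1$. We may therefore fix $Y=Y_\ell$ containing the base points of all vectors with $0\leq\sigma_-\leq1$ and $\sigma_+\geq0$. We take $\ell$ so large that $Y$ also contains $X\setminus C$ and each $X\cap H_p$. Put
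\[
F(s)=\int_{Y/\Gamma}\omega_x\{\sigma\geq s\}\,dx .
\]
Flowing backwards for time $j$, as in the formulae of Kac and Santal\'o, gives
\begin{equation}\label{kac}
m\{j\leq\sigma_-\leq j+1,\ \sigma_+\geq s\}\leq F(s+j)\qquad\text{whenever }s+j\geq0 .
\end{equation}
Since $F$ is bounded, summing over $j$ gives
\begin{equation}\label{early}
\int_{X/\Gamma}\omega_x\{\sigma\leq s\}\,dx\lesssim1+s\qquad(s\geq0).
\end{equation}

\subsection{A lower bound for the flux}

Let $T$ be large, and define
\[
\psi(x,\xi)=\min\big\{1,\ e^{(\sigma(x,\xi)-T)/\sqrt T}\big\},\qquad U(x)=\int\psi(x,\xi)\,d\omega_x(\xi).
\]
The function $U$ is $\Gamma$-invariant. For fixed $\xi$, the function $\psi\PK^d$ is the minimum of $\PK^d$ and a constant multiple of $\PK^{d-1/\sqrt T}$. Now $\Delta\PK^s=s(s-d)\PK^s$ and $|\nabla\log\PK|=1$. So $U$ is superharmonic and satisfies the Harnack inequality $|\nabla U|\leq dU$. For $u\geq0$,
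\begin{equation}\label{Ubounds}
e^{-u/\sqrt T}\omega_x\{\sigma\geq T-u\}\leq U(x)\leq\omega_x\{\sigma\geq T-u\}+e^{-u/\sqrt T}.
\end{equation}
Also $1-U(x)\leq\omega_x\{\sigma\leq T\}$, so $1-U$ is integrable on $X/\Gamma$ by \eqref{early}. Finally, $e^{-\sqrt T}\leq U\leq1$ on $X$. We write $u_0=U(0)$.

Let $\chi=(1-\dist(\cdot,X_0))^+$ and let $Z$ be the support of $\nabla\chi$. Then $Z\subseteq X\cap Y$, and $Z$ penetrates each $H_p$ to depth at most $1$. Let $f$ be a decreasing $C^1$ function on $(0,1]$ with $f(1)=0$. Testing superharmonicity against $\chi f(U)$ gives the Caccioppoli inequality
\begin{equation}\label{cacc}
\int_{X_0/\Gamma}|f'(U)|\,|\nabla U|^2\leq d\int_{Z/\Gamma}Uf(U).
\end{equation}
The test function need not have compact support. However, it is at most a ($T$-dependent) multiple of $\chi(1-U)$, which is integrable, and $\nabla U$ is bounded. So the error made by inserting a $1$-Lipschitz cutoff near infinity tends to zero.

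\begin{prop}\label{flux}
We have $G:=\int_{Y/\Gamma}U\gtrsim T^{-1/2}$.
\end{prop}

\begin{proof}
We bound in two ways the length of a chain along which $U$ rises from $1/3$ to $2/3$. The idea is that of the Modica--Mortola inequality for phase transitions.

The thick part of $\D/\Gamma$ is connected. Indeed, each component of the thin part is a tube or a cusp, whose lift is bounded by a graph over $\R\times\Sp^{d-1}$ or over $\R^d$. These boundaries are connected because $d\geq2$.

By \eqref{Ubounds} we have $U<1/5$ wherever $\dist(\cdot,C)\geq L$. This region contains thick points, namely those near a point of $\Omega$. On the other hand, the thick part of $C/\Gamma$ is unbounded, since $\Gamma$ is geometrically infinite. As $1-U$ is integrable on $X/\Gamma$ and Lipschitz, $U>4/5$ at some thick point.

Fix $r_0<\eps_0/10$ so small that $U$ varies by at most $1/100$ on any ball of radius $3r_0$. Take a maximal $r_0$-separated subset of the thick part, and join two of its points if they are within $2r_0$. The resulting graph is connected. Let $\bar U(x)$ be the mean of $U$ on $B(x,r_0)$. There is a simple path $x_0,\dots,x_n$ in the graph with $\bar U(x_0)\leq1/3$, with $\bar U(x_n)\geq2/3$, and with $1/3<\bar U(x_i)<2/3$ in between. On the balls $B(x_i,3r_0)$ we have $1/4\leq U\leq3/4$. These balls therefore lie in $X_0/\Gamma$. They are embedded and have bounded overlap. The Cauchy--Schwarz and Poincar\'e inequalities, and \eqref{cacc} with $f(u)=1-u$, give
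\begin{equation}\label{nlower}
\frac19\leq n\sum_i|\bar U(x_{i+1})-\bar U(x_i)|^2\lesssim n\int_{X_0/\Gamma}|\nabla U|^2\lesssim nG .
\end{equation}

Now let $x$ be a lift of some $x_i$. Then $\omega_x\{\sigma\leq T\}\geq1/4$, and by \eqref{Ubounds} also $\omega_x\{\sigma\geq T-3\sqrt T\}\geq1/5$. Consider pairs $(\xi',\xi)$ with $\xi'$ in the first set and $\xi$ in the second. Those with $d_x(\xi',\xi)\geq c'$ have $\omega_x\times\omega_x$ measure $\gtrsim1$, for a small constant $c'$. The geodesics joining such pairs pass within bounded distance of $x$. Near $x$, Liouville measure is comparable to $\omega_x\times\omega_x\times dt$ in Hopf coordinates. So, for a constant $c$, the vectors based in $B(x,c)$ with
\[
-c\leq\sigma_-\leq T+c,\qquad\sigma_+\geq T-3\sqrt T-c
\]
have measure $\gtrsim1$. The lifts of the $x_i$ are uniformly separated, so these balls $B(x,c)$ have bounded overlap. Summing, and using \eqref{kac} and \eqref{Ubounds}, we get
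\[
n\lesssim T\,F(T-3\sqrt T-2c)\lesssim TG .
\]
With \eqref{nlower} this gives $1\lesssim TG^2$.
\end{proof}

\subsection{The contribution of the cusps}

We next compare $G$ with $u_0$. In coordinates at a listed point, write $\xi^\flat=(\xi,h_1)$ for $\xi\in\R^d$.

\begin{lma}\label{floor}
Let $x=(w,h)$ with $1\lesssim h\lesssim e^{\sqrt T}$, and let $E\subseteq\R^d$ be Borel. Let $E'$ be the union of the unit lattice cubes which meet $\{\xi\in E:\dist(\xi,\Lambda)\leq1\}$. Then
\[
\int_E\psi(x,\xi)\,d\omega_x(\xi)\lesssim e^{-\sqrt T}+\int_{E'}U(\zeta^\flat)\,d\omega_x(\zeta).
\]
\end{lma}

\begin{proof}
The $\xi$ with $|\xi-w|>he^{\sqrt T}$ have $\omega_x$-measure $\lesssim e^{-\sqrt T}$. For any other $\xi$, and any $\zeta$ in the same cube, $x$ and $\zeta^\flat$ are at distance $O(\sqrt T)$. Hence $\psi(x,\xi)\approx\psi(\zeta^\flat,\xi)$.

If $\dist(\xi,\Lambda)>1$, then $\sigma(\xi^\flat,\xi)\lesssim1$, and so $\psi(x,\xi)\lesssim e^{-\sqrt T}$. On each cube $Q$ of $E'$ the density of $\omega_x$ varies by a bounded factor, and $\int_Q\psi(\zeta^\flat,\xi)\,d\xi\lesssim U(\zeta^\flat)$ for all $\zeta\in Q$. Summing over cubes proves the lemma.
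\end{proof}

If $p$ is bounded, then $\zeta^\flat$ is within bounded distance of $\Gamma(0)$ for all $\zeta\in E'$. Since $e^{-\sqrt T}\leq u_0$, the lemma gives $U(p_j)\lesssim u_0$ for $j\leq\sqrt T$. For any listed $p$, the terms with $j>\sqrt T$ in \eqref{sumcusps}, applied to $U$, sum to $O(e^{-\sqrt T})$. Therefore
\begin{equation}\label{Gupper}
G\lesssim u_0+\sum_{p\text{ listed, one-sided}}\ \sum_{j\geq0}e^{-(d-1)j}U(p_j).
\end{equation}
To handle one-sided points we apply \eqref{cacc} to powers of $U$, as in Moser's proof of the Harnack inequality.

\begin{lma}[One-sided cusp lemma]\label{onesided}
Fix $q$ with $1-1/d<q<1$ or $q<0$. For each listed one-sided $p$,
\[
\sum_{j\geq0}e^{-(d-1)j}U(p_j)^q\lesssim u_0^q,\qquad\text{and}\qquad U(\xi^\flat)^q\lesssim(1+y(\xi))^{d-1}u_0^q\quad\text{if }y(\xi)\geq0 .
\]
\end{lma}

\begin{proof}
Put $W=U^{q/2}$ and $M_j=M_j(p)=\sup\{W(\xi^\flat):0\leq y(\xi)\leq e^j\}$. Put
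\[
J=\sum_p\sum_{j\geq0}e^{-(d-1)j}M_j^2,\qquad\En=\int_{X_0/\Gamma}|\nabla W|^2,
\]
where $p$ runs over the listed one-sided points. Note that $J<\infty$, since $U$ is bounded above and below on $X$.

\emph{Step 1.} We show that
\begin{equation}\label{step1}
\sum_je^{-(d-1)j}U(p_j)^q\lesssim u_0^q+J .
\end{equation}
Suppose $q>0$. The terms with $j>\sqrt T$ sum to $O(e^{-\sqrt T})$, and $e^{-\sqrt T}\leq u_0^q$. For $i\geq j$ we have $\omega_{p_j}\{|y|\geq e^i\}\lesssim e^{-d(i-j)}$. Moreover $y$ is bounded below on the set $E'$ of Lemma \ref{floor}. So for $j\leq\sqrt T$ that lemma, Harnack's inequality and the subadditivity of $u\mapsto u^q$ give
\[
U(p_j)^q\lesssim u_0^q+\sum_{i\geq j}e^{-dq(i-j)}M_i^2 .
\]
As $dq>d-1$, summing over $j$ gives \eqref{step1}.

Suppose $q<0$. It suffices to show that $U(p_j)\gtrsim\mu_j:=M_j^{2/q}$, which is the infimum of $U(\xi^\flat)$ over $0\leq y\leq e^j$. For bounded $j$ this is Harnack's inequality. For large $j$, take a ball $B$ of radius $e^j/2$ in the slab $\{0\leq y\leq e^j\}$, within horizontal distance $O(e^j)$ of $p_j$. Let $B'$ be the concentric ball of half the radius. For a suitable constant $c$, the harmonic function $b(x)=\omega_x(B')-ce^{-dj}$ is negative at $\xi^\flat$ for all $\xi\notin B$. It is also at most $1$, and is negative near infinity. The minimum principle gives $U\geq\mu_jb$ on $\{h\geq h_1\}$. Since $b(p_j)\gtrsim1$, this proves \eqref{step1}.

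\emph{Step 2.} Apply \eqref{cacc} with $f(u)=u^{q-1}-1$. Since $Z$ does not go deep into any $H_p$, only one-sided points are needed when the argument for \eqref{sumcusps} is applied to $Z$. With \eqref{step1}, this gives
\begin{equation}\label{step2}
\En\lesssim\int_{Z/\Gamma}U^q\lesssim u_0^q+J .
\end{equation}

\emph{Step 3.} We show that for every $\kappa>0$ there is $c_\kappa$, independent of $T$, with
\begin{equation}\label{step3}
J\leq c_\kappa u_0^q+\kappa\En .
\end{equation}
Let $\bar W(y,h)$ be the mean of $W$ over the copy of the compact manifold $V/\Gamma_p$ with coordinates $y$ and $h$. Then
\[
\int_0^\infty\!\!\int_{h_1}^\infty\big((\partial_y\bar W)^2+(\partial_h\bar W)^2\big)h^{1-d}\,dh\,dy\lesssim\En .
\]
For $h_*\geq2h_1$, put $\nu=\int_{h_1}^{h_*}h^{1-d}\,dh$ and $g(y)=\nu^{-1}\int_{h_1}^{h_*}\bar W(y,h)h^{1-d}\,dh$. Below, $c_*$ denotes constants which depend on $h_*$; the implied constants do not. We have
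\[
\int_0^\infty(g')^2\lesssim\En/\nu,\qquad g(0)\leq c_*u_0^{q/2},\qquad|\bar W(y,h_1)-g(y)|\leq\int_{h_1}^{h_*}|\partial_h\bar W|\,dh .
\]
By Harnack's inequality, $W(\xi^\flat)$ is comparable to the mean of $\bar W(\cdot,h_1)$ over $[y(\xi),y(\xi)+1]$. Hence
\[
M_j\lesssim c_*\big(u_0^{q/2}+\En^{1/2}\big)+\int_0^{e^j+1}|g'| .
\]
Hardy's inequality gives $\sum_je^{-j}\big(\int_0^{e^j+1}|g'|\big)^2\lesssim\int_0^\infty(g')^2$. So for every $j_0$,
\[
\sum_{j\geq j_0}e^{-(d-1)j}M_j^2\lesssim c_*\big(u_0^q+e^{-j_0}\En\big)+e^{-(d-2)j_0}\En/\nu .
\]
If $d=2$, then $\nu\to\infty$ as $h_*\to\infty$. Thus for every $d\geq2$ we can make the coefficient of $\En$ arbitrarily small, by choosing first $h_*$ and then $j_0$ large. The terms with $j<j_0$ are bounded by a multiple of $u_0^q$, by Harnack's inequality. This proves \eqref{step3}.

Taking $\kappa$ small in \eqref{step3} and using \eqref{step2}, we obtain $J\lesssim u_0^q$. The first claim now follows from \eqref{step1}, and the second from $M_j^2\leq e^{(d-1)j}J$.
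\end{proof}

If there are no one-sided points, \eqref{Gupper} gives $G\lesssim u_0$. In general $U\leq U^q$ for $0<q<1$, so \eqref{Gupper} and Lemma \ref{onesided} give $G\lesssim u_0^q$ for every such $q$ close to $1$. By Proposition \ref{flux},
\begin{equation}\label{ulower}
u_0\gtrsim T^{-\alpha'}\quad\text{for every }\alpha'>1/2,
\end{equation}
and $\alpha'=1/2$ is allowed if there are no one-sided points. Since $u_0\leq a(T/2)+e^{-\sqrt T/2}$, we conclude from \eqref{adef} that
\begin{equation}\label{Alower}
A(\tau)\gtrsim\beta(\tau)e^{d\tau}.
\end{equation}
By Lemma \ref{cusp}, this proves the theorem whenever $z_t$ lies in a horoball.

\begin{lma}\label{halfspace}
There is $h_2$ with the following property. In coordinates at a listed one-sided point, $N_{he^{-\tau}}(\Lambda\cap B(v,h))\gtrsim\beta(\tau)e^{d\tau}$ for all $v\in V$, $h\geq h_2$ and $\tau\geq0$.
\end{lma}

\begin{proof}
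Let $E=\{\xi\in B(v,h/2):\dist(\xi,\Lambda)\leq e^{-\tau}\}$. It suffices to show that $E$ has volume $\gtrsim\tau^{-\alpha}h^d$ for large $\tau$.

Let $\Sigma$ be the set of $\xi$ with $y(\xi)\geq0$ and $\dist(\xi,\Lambda)>e^{-\tau}$. Suppose $\xi\in\Sigma$ and $x=(w,h')$, where $y(w)\geq0$, $|w-\xi|\leq1$ and $h_1\leq h'\leq2h_1$. Then $\sigma(x,\xi)\leq\tau+O(1)$, and $\omega_x$ has density $\gtrsim1$ at $\xi$. Fubini's theorem and \eqref{early} show that $\Sigma/\Gamma_p$ has volume $\lesssim\tau$. So $\Sigma\cap B(v,h/2)$ has volume $\lesssim h^{d-1}\tau$. If $h\geq c_1\tau$ for a large constant $c_1$, it follows that $E$ has volume $\gtrsim h^d$.

Now suppose $h_2\leq h\leq c_1\tau$. Take $T=3\tau$ and fix $0<\eps<\min\{1/2,\alpha-1/2\}$. Let $w\in B(v,h/4)$ with $y(w)\geq0$. Lemma \ref{onesided} with $q=-(d-1)/\eps$ gives
\[
U(w^\flat)\gtrsim h^{-\eps}u_0 .
\]
We bound the part of the integral defining $U(w^\flat)$ which comes from $\xi\notin E$. By Lemma \ref{floor}, and Lemma \ref{onesided} with $q$ close to $1$, the points outside $B(v,h/2)$ contribute
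\[
\lesssim e^{-\sqrt T}+u_0\int_{|\zeta-w|\geq h/5}|\zeta-w|^{(d-1)/q-2d}\,d\zeta\lesssim e^{-\sqrt T}+h^{-1/2}u_0 .
\]
For $\xi\in B(v,h/2)\setminus E$ we have $d_{w^\flat}(\xi,\Lambda)\gtrsim h^{-2}e^{-\tau}$. Thus $\sigma(w^\flat,\xi)\leq T/2$, and these points contribute at most $e^{-\sqrt T/2}$. By \eqref{ulower}, $e^{-\sqrt T/2}\leq h^{-1/2}u_0$ for large $\tau$.

If $h_2$ is large enough, it follows that $\omega_{w^\flat}(E)\gtrsim h^{-\eps}u_0$. The integral of $\omega_{w^\flat}(E)$ over all $w\in\R^d$ is the volume of $E$. That volume is therefore $\gtrsim h^{d-\eps}u_0\gtrsim\tau^{-\alpha}h^d$, by \eqref{ulower} with $\alpha'=\alpha-\eps$.
\end{proof}

\subsection{Lower bound for an arbitrary ball}

\begin{lma}\label{boundaryballs}
For each $\ell$ there is $K\geq1$ with the following property. If $\xi\in\Sp^d$ and $\xi_s\in C\cap Y_\ell$ lies in no $H_p$, then for all $\tau\geq0$,
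\[
N_{e^{-s-\tau}}\big(\Lambda\cap B(\xi,e^{K-s})\big)\gtrsim\beta(\tau)e^{d\tau}.
\]
\end{lma}

\begin{proof}
Put $x=\xi_s$. By (V), it suffices to find $c>0$ such that $N^x_{e^{-\tau}}(\Lambda\setminus D)\gtrsim\beta(\tau)e^{d\tau}$ for every set $D$ of $d_x$-diameter at most $c$. By Lemma \ref{structure} we may replace $x$ either by $0$, or by a point $(v,h)$ with $v\in V$ and $h\geq h_2$ in coordinates at a listed one-sided point.

In the first case, $D$ misses a ball of fixed radius about one of two fixed limit points. Lemma \ref{compact} and \eqref{Alower} then apply. In the second case, let $\mathbf e$ be a unit vector parallel to $V$. Then $D$ misses one of the balls $B(v\pm2h\mathbf e,h)$. On these balls $d_x\approx|\cdot|/h$, so Lemma \ref{halfspace} applies.
\end{proof}

Fix $\ell_0$ such that $C\cap H_p\subseteq Y_{\ell_0-1}$ for all $p\in P$. Let $K$ be given by Lemma \ref{boundaryballs} for $\ell=\ell_0+1$. Increasing $K$, we may assume by (V) that $B(\xi,e^{K-s})$ meets $\Lambda$ whenever $\xi_s\in C$.

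Suppose $z_t$ lies in no horoball. Put $t'=t+K+2$ and $t''=t+\tau$, and assume $t''\geq t'$. We must show that $N(z,t,\tau)\gtrsim\beta(\tau)e^{d\tau}$. If $z_{t'}$ lies in a horoball, then $\rho(z,t')\leq K+2$, and Lemma \ref{cusp} applied at $t'$ gives the bound. If $z_{t'}$ lies in no horoball but lies in $Y_{\ell_0+1}$, then Lemma \ref{boundaryballs} gives it.

In the remaining case, let $\xi\in B(z,e^{-t'})$. The point $\xi_{t'}$ is within distance $1$ of $z_{t'}$, so it lies in $C\setminus Y_{\ell_0}$. Let $s(\xi)$ be the first $s\in[t',t'']$ with $\xi_s\in Y_{\ell_0}$, and put $s(\xi)=t''$ if there is none. Then $\xi_{s(\xi)}\in C$. If $s(\xi)<t''$, this point is at distance exactly $\ell_0$ from $\partial C$, and so lies in no horoball. Hence
\[
N_{e^{-t''}}\big(\Lambda\cap B(\xi,e^{K-s(\xi)})\big)\gtrsim\beta(\tau)e^{d(t''-s(\xi))},
\]
by Lemma \ref{boundaryballs} if $s(\xi)<t''$, and by the choice of $K$ otherwise.

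By Vitali's covering lemma, there are points $\xi^i$ such that the balls $B(\xi^i,2e^{K-s(\xi^i)})$ are disjoint and their fivefold enlargements cover $B(z,e^{-t'})$. Thus $\sum_ie^{-ds(\xi^i)}\gtrsim e^{-dt}$. The balls $B(\xi^i,e^{K-s(\xi^i)})$ lie in $B(z,e^{-t})$ and are more than $e^{-t''}$ apart. Summing over $i$ gives $N(z,t,\tau)\gtrsim\beta(\tau)e^{d\tau}$. This completes the proof of Theorem \ref{cover}.

\section{Sharpness of the exponent: proof of Theorem \ref{sharp}}\label{sharpsec}

There are no cusp regions, so the lower bound is the case $t=0$ of Theorem \ref{cover}(2). By \eqref{adef}, it remains to show that $a(2T)\lesssim T^{-1/2}$ for large $T$. Put
\[
\Phi(x)=\int e^{-\sigma(x,\xi)/T}\,d\omega_x(\xi).
\]
The integrand is a multiple of $\PK^{d+1/T}$ against $\omega_0$. So $\Delta\Phi=\lambda\Phi$ with $\lambda\approx1/T$, and $|\nabla\Phi|\lesssim\Phi$. On $C/\Gamma$ we have $0\leq\Phi\leq1$, and $\Phi$ is integrable there by \eqref{early}. These facts justify the integrations by parts below.

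Let $\phi=\min\{1,T^{-1/2}\dist(\cdot,\D\setminus C)\}$. The volume hypothesis gives $\|\nabla\phi\|_2^2\lesssim T^{-1/2}$ on $\D/\Gamma$. From $\int\phi^2\Phi\,\Delta\Phi\geq0$ we get $\|\phi\nabla\Phi\|_2\leq2\|\nabla\phi\|_2$. Therefore
\[
\lambda\int\phi^2\Phi=-2\int\phi\,\nabla\phi\cdot\nabla\Phi\leq4\|\nabla\phi\|_2^2\lesssim T^{-1/2}.
\]
The part of $C/\Gamma$ where $\phi<1$ has volume $\lesssim\sqrt T$. Hence
\begin{equation}\label{fewexit}
\int_{C/\Gamma}\omega_x\{\sigma\leq T+1\}\,dx\lesssim\int_{C/\Gamma}\Phi\lesssim\sqrt T .
\end{equation}

Fix a closed ball in $\Omega$ and a large constant $c$. Consider the geodesics from points of this ball to points $\xi$ with $\sigma(0,\xi)\geq2T+c$. On each, the segment where $0\leq\sigma_-<1$ lies within bounded distance of $0$, and $\sigma_+\geq2T$ there. So $m\{0\leq\sigma_-<1,\ \sigma_+\geq2T\}\gtrsim a(2T)$.

The images of this set under the flow at times $0,1,\dots,\lfloor T\rfloor$ are disjoint. They consist of vectors with $0\leq\sigma_-\leq T+1$ and $\sigma_+\geq0$. Such vectors are based within bounded distance of $C$, so those not based in $C$ have bounded total measure. Now \eqref{fewexit} gives $Ta(2T)\lesssim1+\sqrt T$, as required.

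\section{Higher dimensions: proof of Theorem \ref{counter}}\label{countersec}

It suffices to treat $d=3$, since $\Con(3)$ embeds in $\Con(d)$ for $d\geq3$. Fibred $3$-manifolds have been used before to build exotic finitely generated groups in $\Con(3)$, by Kapovich and Potyagailo \cite{KP} and by Bowditch and Mess \cite{BM}.

\subsection{A geometrically finite group}

In $\R^3$ take the following ten mirrors:
\begin{itemize}
\item the four planes $x_1=0$, $x_1=1$, $x_2=0$ and $x_2=1$;
\item the four spheres of radius $1/2$ centred at the midpoints of the sides of the square $[0,1]^2\times\{0\}$;
\item the two planes $x_3=\pm1$.
\end{itemize}
Any two mirrors are orthogonal, tangent or disjoint. They bound a finite-sided right-angled polyhedron in hyperbolic $4$-space. By Poincar\'e's polyhedron theorem, the ten reflections generate a geometrically finite right-angled Coxeter group $\mathcal W$.

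The first eight reflections generate a subgroup $\mathcal W_0$. It acts on the hyperbolic $3$-space over $\{x_3=0\}$ as the reflection group of the regular ideal octahedron. The vertices of this octahedron are $\infty$, the four corners of the square, and its centre. These are precisely the points where two mirrors are tangent, so every parabolic point of $\mathcal W$ is equivalent to one of them. In $\mathcal W$, the vertex $\infty$ has rank $3$ and the other five have rank $2$.

Let $\Lambda$ be the limit set of $\mathcal W$. It omits $(1/2,1/2,3/4)$, so $\hd\Lambda<3$ by the theorem of Sullivan and Tukia \cite{Su84,Tu}. A subgroup of divergence type with strictly smaller limit set has strictly smaller Poincar\'e exponent \cite[Proposition 2]{DOP}. Applied to the lattice $\mathcal W_0$, this gives $\hd\Lambda>2$. By \eqref{fraser}, applied to the orientation preserving subgroup of $\mathcal W$,
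\[
2=\ld\Lambda<\hd\Lambda<\ad\Lambda=3 .
\]

\subsection{A finitely generated subgroup with the same limit set}

Finite volume hyperbolic reflection $3$-orbifolds virtually fibre over the circle \cite{Ag}. So $\mathcal W_0$ has a torsion-free subgroup $G_0$ of finite index with a surjection $\varphi:G_0\to\mathbb Z$ whose kernel $S$ is a finitely generated free group. Since $S$ contains no copy of $\mathbb Z^2$, the map $\varphi$ is non-zero on every cusp subgroup of $G_0$.

Let $r_\pm$ be the reflections in $x_3=\pm1$. Sending $r_\pm$ to the identity respects the Coxeter relations, and so defines a retraction $\pi:\mathcal W\to\mathcal W_0$. Let $\Gamma$ and $G^+$ be the orientation preserving subgroups of $\pi^{-1}(S)$ and $\pi^{-1}(G_0)$ respectively. Then $G^+$ has finite index in $\mathcal W$, and $\Gamma$ is the kernel of $\varphi\circ\pi$ on $G^+$. Being an infinite normal subgroup of $G^+$, the group $\Gamma$ has limit set $\Lambda$.

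We check that $\Gamma$ is finitely generated. The group $\pi^{-1}(S)$ is generated by $S$ and the elements $wr_\pm w^{-1}$ with $w\in\mathcal W_0$. Let $Q$ be the stabiliser of $\infty$ in $\mathcal W_0$. It is generated by the first four reflections, so it commutes with $r_\pm$. Hence, up to conjugation by $S$, the element $wr_\pm w^{-1}$ depends only on the double coset $SwQ$. There are finitely many such double cosets, because $G_0$ has finite index in $\mathcal W_0$ and each $\varphi(G_0\cap wQw^{-1})$ has finite index in $\mathbb Z$. So $\pi^{-1}(S)$ is finitely generated, and so is its index two subgroup $\Gamma$.

Finally, let $p$ be a parabolic point of $G^+$, of rank $k\in\{2,3\}$. Its stabiliser in $\mathcal W$ contains a conjugate of a cusp subgroup of $\mathcal W_0$, and $\pi$ maps this conjugate onto a cusp subgroup of $\mathcal W_0$. So $\varphi\circ\pi$ is non-zero on $G^+_p$, and $p$ has rank $k-1$ in $\Gamma$. Thus $\kmax=2$ for $\Gamma$. In coordinates at $p$, the set $\Lambda\setminus\{p\}$ is at finite Hausdorff distance from a $k$-dimensional affine subspace. It therefore does not lie within bounded distance of one of dimension $k-1$, and $p$ is not bounded for $\Gamma$. This proves Theorem \ref{counter}.

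\end{document}
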